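\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\koniec}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle#1, #2\rangle}

\begin{document}
\title{Higher order Lagrangians for conformal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension and signature, conformal geodesics are locally the only extremals of a higher order Lagrangian, with ordinary compactly supported variations and no auxiliary fields. The Euler--Lagrange equations can be made differentially equivalent to the conformal geodesic system if and only if that system has an even number of unknowns. We also show that no natural Lagrangian of any order describes either system, apart from the known case of unparametrised curves in dimension three.
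\end{abstract}
\maketitle

\section{Introduction}
The geodesics of a metric are the stationary curves of its energy. Conformal geodesics satisfy a third order system \cite{BE}, and it is less clear what they should extremise. Dunajski and Kry\'nski \cite{DK} computed the first variation of a conformally invariant Lagrangian, equal up to a constant factor and a total derivative to one of Bailey and Eastwood \cite{BE}. They deduced that conformal geodesics are its stationary curves, provided that the variations obey an integral constraint which depends on the curve. Under ordinary variations their Lagrangian gives a fourth order system with other solutions, spirals among them (see also \cite{PZ}).

For ordinary variations the following is known. Marugame \cite{Mar} and Kruglikov, Matveev and Steneker \cite{KMS} showed that unparametrised conformal geodesics in dimension three are the extremals of the total torsion. The parametrised system in dimension three is not variational in the classical sense \cite{KMS}, and Kruglikov \cite{Kr} proved that in higher dimensions neither system is. See also \cite{KSS} for the flat four--dimensional case. Here `classical' means that the Euler--Lagrange equations are themselves of third order, and algebraically equivalent to the given system.

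This leaves the question of whether there is any Lagrangian whose extremals are the conformal geodesics and nothing else. We shall show that locally there always is one. Its Euler--Lagrange equations have high order, but they are degenerate in a way which removes all the additional solutions.

In \S\ref{seq} we fix the terminology, and in \S\ref{sex} we illustrate the mechanism on a linear example. The main result, Theorem \ref{main}, is stated in \S\ref{smain}. There we construct the Lagrangians, for any third order system with at least two unknowns, and give two explicit global variational principles. In \S\ref{smult} we decide when the Euler--Lagrange equations can have the same differential consequences as the original system. This happens, for example, for parametrised conformal geodesics in four dimensions. In \S\ref{sflat} we use the flat case to prove that the Lagrangians cannot be chosen naturally, and explain why the spirals of \cite{DK} had to appear.

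Several ideas are borrowed. Recovering a state from the derivatives of a generic observable goes back to Takens \cite{Ta} and Aeyels \cite{Ae}. Invertible differential substitutions are standard in control theory \cite{FLMR}, and the one in \S\ref{smult} imitates the proof that embeddings of affine varieties in high codimension are unique \cite{Ka}. The two--form in \S\ref{smult} is the usual presymplectic form (see e.g.\ \cite{Kh}). In \S\ref{sflat} we combine restriction to a subspace, as in \cite{Kr}, with symmetric criticality \cite{Pa}. For the inverse problem in general see \cite{AT}, and \cite{Ch} for non--regular Lagrangians.

\section{The equations and the inverse problem}\label{seq}
Let $(M,[g])$ be a smooth conformal manifold of dimension $n\geq3$ and any signature. Let $\nabla$ and $P$ be the Levi--Civita connection and the Schouten tensor of $g$. For a curve with non--null velocity $U$ and acceleration $A=\nabla_UU$ set
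\begin{equation}\label{E}
E=\nabla_U A-\frac{3\pr{U}{A}}{|U|^2}A+\frac{3|A|^2}{2|U|^2}U-|U|^2P^{\sharp}(U)+2P(U,U)U.
\end{equation}
This vector does not depend on the choice of $g\in[g]$, and the parametrised conformal geodesics are the solutions to $E=0$ \cite{BE}. A change of parameter which multiplies $U$ by $\mu$ multiplies $E\wedge U$ by $\mu^4$. The unparametrised conformal geodesics are the solutions to $E\wedge U=0$.

We treat both systems together. For a manifold $Y$ of dimension $m+1$, let $J^k(Y)$ be the manifold of $k$--jets of oriented, immersed, unparametrised curves in $Y$. Thus $\dim J^2(Y)=3m+1$. A {\em third order system} on $Y$ is a smooth section of $J^3(Y)\rightarrow J^2(Y)$ over an open set $\PP$. In local coordinates $(t,y)$ it reads
\begin{equation}\label{sys}
y'''=F(t,y,y',y''),\qquad y\in\R^m.
\end{equation}
Each $p\in\PP$ is the $2$--jet of a unique germ of a solution $\Gamma_p$, which depends smoothly on $p$. The system $E=0$ is of this form on $Y=M\times\R$, with $m=n$, once a curve is replaced by its graph. The system $E\wedge U=0$ is of this form on $Y=M$, with $m=n-1$. In both cases $\PP$ is the set of non--null jets.

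Let $\UU\subset\PP$ be open. A curve lies {\em over} $\UU$ if all its $2$--jets belong to $\UU$. A {\em Lagrangian of order $k$ over} $\UU$ is an integrand given in coordinates by $L\,dt$, where $L$ is smooth on the whole preimage of $\UU$ in $J^k(Y)$. In particular, no restriction is placed on the third and higher derivatives. Its {\em extremals} are the curves over $\UU$ which are stationary under all compactly supported variations. They are the solutions to
\[
\Delta(L)\equiv\sum_j(-D)^j\frac{\p L}{\p y^{(j)}}=0,
\]
where $D$ is the total derivative. The linearisation of $\Delta(L)$ is formally self--adjoint; these are the Helmholtz conditions \cite[\S5.4]{Ol}.

We call the system {\em variational over} $\UU$ if there is a Lagrangian whose extremals are exactly the solutions over $\UU$. We call a Lagrangian {\em faithful} if
\begin{equation}\label{faith}
\Delta(L)=\Phi(y'''-F),\qquad y'''-F=\Psi(\Delta(L)),
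\end{equation}
where $\Phi,\Psi$ are matrices of operators $\sum a_jD^j$ whose coefficients are smooth functions of finitely many derivatives over $\UU$. A faithful Lagrangian has the correct extremals, and also the correct Jacobi fields. The classical problem of \cite{KMS,Kr} is the case where $\Phi$ and $\Psi$ have order zero.

\section{An elementary example}\label{sex}
Consider $X'''=0$ in $\R^n$, $n\geq2$, and set
\[
z=X_1+t^3X_2,\qquad w=X_2-\frac{1}{6}z'''+\frac{t}{8}z^{(4)}-\frac{t^2}{20}z^{(5)}.
\]
The substitution $(X_1,X_2)\mapsto(z,w)$ can be inverted without integration, so compactly supported variations of $(z,w)$ are the same thing as those of $(X_1,X_2)$. If $z=\sum_{j\leq5}c_jt^j$, then $w=X_2-(c_3+c_4t+c_5t^2)$. The system is therefore equivalent to
\[
z^{(6)}=0,\qquad w=0,\qquad X_j'''=0\quad(j\geq3).
\]
If $n=2$, these are the Euler--Lagrange equations of $\frac12(z''')^2+\frac12w^2$. For any $n\geq2$ we can take instead
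\[
L=wS+\frac13w^3,\qquad S=\big(z^{(6)}\big)^2+\sum_{j\geq3}(X_j''')^2.
\]
Varying $w$ gives $S+w^2=0$, which forces $S=w=0$. The remaining Euler--Lagrange equations then hold automatically. The next two sections extend these two constructions to non--linear systems.

\section{Main theorem}\label{smain}
A Lagrangian on flat $\R^n$ will be called {\em invariant} if its domain and its Euler--Lagrange expression are preserved by the identity component of the isometry group. Any Lagrangian given by a universal formula in the metric and the orientation is invariant in this sense, as is any Lagrangian which is M\"obius invariant up to total derivatives.

\begin{theo}\label{main}
Let $(M,[g])$ be a conformal manifold of dimension $n\geq3$ and any signature.
\begin{enumerate}
\item[(a)] The system $E=0$ is variational over every relatively compact open set of non--null $2$--jets. The system $E\wedge U=0$ is variational over a neighbourhood of every non--null $2$--jet. In both cases the Lagrangian can be taken of order at most $19$.
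\item[(b)] Consider $E=0$ with $n$ even, or $E\wedge U=0$ with $n$ odd. Every non--null $2$--jet has a neighbourhood over which there is a faithful Lagrangian of order at most $10$. For the opposite parities there is no faithful Lagrangian of any order over any non--empty open set.
\item[(c)] Let $M=\R^n$ be flat. No invariant Lagrangian of any order makes $E=0$ variational over a set which contains a jet of a straight line. If $n\geq4$, no invariant Lagrangian of any order makes $E\wedge U=0$ variational over a non--empty set.
\end{enumerate}
\end{theo}

The case $n=3$ omitted from the last statement is a true exception, by \cite{Mar,KMS}. Parts (b) and (c) are proved in \S\ref{smult} and \S\ref{sflat}. Part (a) is a consequence of the following result.

\begin{theo}\label{general}
Consider a third order system on $Y=N\times\R$, where $\dim N=m\geq2$. Let $\UU$ be an open set whose closure $K$ is a compact subset of $\PP$, and assume that no jet in $K$ is tangent to a line $\{x\}\times\R$. Then the system is variational over $\UU$, with a Lagrangian of order at most $19$.
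\end{theo}

For $E=0$ take $N=M$. The tangency condition is then $U\neq0$, which holds on non--null jets. For $E\wedge U=0$ take a chart $\R^{n-1}\times\R$ whose last axis is not tangent to the given jet. This gives Theorem \ref{main}(a).

\subsection{Recovering a solution from its projection}
Let $\mathrm{pr}:Y\rightarrow N$ and $h:Y\rightarrow\R$ be the two projections, and put $k=16$. We first tilt $\mathrm{pr}$ so that it loses no information about the solutions.

\begin{lemma}\label{proj}
Under the assumptions of Theorem \ref{general} there exist an open set $\VV$ with $K\subset\VV\subset\PP$, an open set $Y_0\subset Y$ containing the base points of $\VV$, and a smooth map $\pi:Y_0\rightarrow N$ such that
\begin{enumerate}
\item $(\pi,h)$ is a diffeomorphism of $Y_0$ onto an open subset of $N\times\R$;
\item no jet in $\VV$ is tangent to a fibre of $\pi$;
\item the map $\iota:\VV\rightarrow J^k(N)$, $\iota(p)=j^k(\pi\circ\Gamma_p)$, is an injective immersion.
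\end{enumerate}
Here the jet of $\pi\circ\Gamma_p$ is taken at the base point of $p$.
\end{lemma}
\noindent{\bf Proof.}
Choose $\VV\supset K$ whose closure is compact in $\PP$ and contains no jet tangent to a fibre of $\mathrm{pr}$. Choose a relatively compact $Y_0$ containing the base points of this closure. Embed $Y$ in a Euclidean space, and let $f_\alpha$ be the monomials of degree at most $2k+3$ in the ambient coordinates. Fix a Riemannian metric on $N$, and finitely many vector fields $X_i$ spanning $TN$ over the closure of $\mathrm{pr}(Y_0)$. Set
\[
\pi_a(y)=\exp_{\mathrm{pr}(y)}\Big(\sum a_{\alpha i}f_\alpha(y)X_i\Big).
\]
Let $a$ range over a ball $B$ about $0$, so small that $\pi_a$ satisfies (1) and (2), and that $\exp$ is a local diffeomorphism at all the vectors used. Polynomials of degree at most $2k+3$ interpolate any $(k+1)$--jets at two points. Hence, at every $a\in B$:
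\begin{itemize}
\item[$(*)$] the derivative $\dot\pi$ of $\pi_a$ in a suitable direction in $B$ has any prescribed $(k+1)$--jets at two given points of $Y_0$.
\end{itemize}

We shall show that (3) holds for almost all $a$, by a dimension count. Let $\Sigma$ be a manifold and $Z\subset\Sigma\times B$. Suppose that, near each of its points, $Z$ lies in the zero set of a smooth map $G$ whose rank at that point exceeds $\dim\Sigma$. Then $Z$ is covered by countably many submanifolds of dimension less than $\dim B$, so its image in $B$ has measure zero.

{\em Injectivity.} Let $\Sigma=\{(p,q)\in\VV\times\VV: p\neq q\}$, of dimension $6m+2$, and let $Z$ be given by $\iota_a(p)=\iota_a(q)$. Fix $(p,q,a)\in Z$. Choose coordinates $(s,v^1,\dots,v^{m-1})$ on $N$, centred at the base point of the common jet, with $ds$ positive on its direction. Then $s$ and the derivatives of $v$ with respect to $s$, of orders $0,\dots,k$, are coordinates on $J^k(N)$. Let $G$ be the difference of the $v$--jet coordinates of $\iota_a(p)$ and $\iota_a(q)$.

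For the fixed value of $a$, write $s$ also for $s\circ\pi_a$, and use it to parametrise $\Gamma_p$ and $\Gamma_q$. Let $f$ be a function near the base points of $p$ and $q$. By $(*)$ we can vary $a$ so that $\dot\pi$ has the same $(k+1)$--jets there as $f\,\p/\p v^i$. The $v^i$--part of $G$ then changes at the rate
\begin{equation}\label{rate}
j^k_0\big(f\circ\Gamma_p-f\circ\Gamma_q\big),
\end{equation}
and the other parts do not change. If the base points are distinct, (\ref{rate}) is arbitrary. If they coincide, then $\Gamma_p(s)$ and $\Gamma_q(s)$ have different $2$--jets at $s=0$. So there is a function $\phi$ such that $\phi\circ\Gamma_p-\phi\circ\Gamma_q$ has a zero of exact order $r\leq2$. The functions $f=s^j\phi$, $0\leq j\leq k-r$, give at least $k-1$ independent jets (\ref{rate}). In either case the rank of $G$ is at least
\[
(m-1)(k-1)=15(m-1)>6m+2.
\]

{\em Immersion.} Let $\Sigma$ be the unit tangent bundle of $\VV$ in some metric, of dimension $6m+1$, and let $Z$ be given by $d\iota_a(\xi)=0$. Fix $(\xi,a)\in Z$ with $\xi\in T_p\VV$. Use the coordinates above, and let $G$ consist of the $v$--jet components of $d\iota_a(\xi)$. Take a path $p_\eps$ with velocity $\xi$. Parametrise $\Gamma_{p_\eps}$ by $s$, let $s_\eps$ be the value of $s$ at the base point of $p_\eps$, and put
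\[
V(s)=\p_\eps\Gamma_{p_\eps}(s)\big|_{\eps=0},\qquad\mbox{so that}\quad ds(V)=0.
\]
The condition $d\iota_a(\xi)=0$ gives $\p_\eps s_\eps|_{\eps=0}=0$. As $\xi\neq0$, the $2$--jet of $V$ at $s=0$ is therefore non--zero. Choose $\phi$ such that $d\phi(V)$ has a zero of exact order $r\leq2$.

Vary $a$ as before. Then the $v^i$--part of $\iota_a(p_\eps)$ changes at the rate $j^k_{s_\eps}(f\circ\Gamma_{p_\eps})+O(\eps^2)$, and its other coordinates at the rate $O(\eps^2)$. Hence the $v^i$--part of $G$ changes at the rate $j_0^k(df(V))$, and the other parts do not change. For $f=s^j\phi$ we have $df(V)=s^jd\phi(V)$. The rank of $G$ is again at least $15(m-1)$, which exceeds $6m+1$.

Any $a$ outside the two sets of measure zero gives the required $\pi$.
\koniec

\subsection{Construction of the Lagrangian}
\mbox{}

\noindent{\bf Proof of Theorem \ref{general}.}
Choose an open set $\WW\supset K$ with compact closure in $\VV$. An injective immersion is an embedding on relatively compact open sets. So there is a smooth function $T$ on $J^k(N)$ such that $T(\iota(p))$ is the value of $h$ at the base point of $p$, for all $p\in\WW$. In other words, every solution $\Gamma$ over $\WW$ satisfies
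\begin{equation}\label{T}
h\circ\Gamma=T\big(j^k(\pi\circ\Gamma)\big).
\end{equation}
The jets $j^{k+3}(\pi\circ\Gamma_p)$, $p\in K$, form a compact subset of $J^{k+3}(N)$. Let $S\geq0$ be a smooth function on $J^{k+3}(N)$ which vanishes exactly on this subset.

For an arbitrary curve $\Gamma$ over $\UU$, the curve $c=\pi\circ\Gamma$ is immersed. Let $\sigma$ be its arc--length in a Riemannian metric on $N$, and define
\begin{equation}\label{Lag}
\LL=\Big(w\,S(j^{k+3}c)+\frac13w^3\Big)d\sigma,\qquad\mbox{where}\quad w=h\circ\Gamma-T(j^kc).
\end{equation}
This is a Lagrangian over $\UU$ of order at most $k+3=19$. Along a solution over $\UU$ both $w$ and $S$ vanish, and so does the first variation of $\LL$. Thus the solutions are extremals.

Conversely, let $\Gamma$ be an extremal. By Lemma \ref{proj}(1) we can vary $h\circ\Gamma$ at the rate $f$, where $f$ is any compactly supported function, while keeping $c$ fixed. This gives
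\[
\int (S+w^2)f\,d\sigma=0,
\]
and so $S=w=0$ along $\Gamma$. Fix a point of $\Gamma$. As $S=0$, the $(k+3)$--jet of $c$ at this point equals that of $\pi\circ\Gamma_p$ for some $p\in K$. Both curves satisfy (\ref{T}): the curve $\Gamma$ because $w=0$, and $\Gamma_p$ because it lies over $\WW$ near its base point. Therefore the images of $\Gamma$ and $\Gamma_p$ under $(\pi,h)$ have the same $3$--jet. By Lemma \ref{proj}(1) so do $\Gamma$ and $\Gamma_p$. Hence $\Gamma$ satisfies the system at the chosen point.
\koniec

\subsection{Two global principles}
There are two ways of relaxing the problem which lead to explicit Lagrangians, defined for all non--null curves in $M$. The first is to ask for the conformal geodesics in all their parametrisations, without requiring the action to be reparametrisation invariant. The second is a least squares principle with one free end. Like the principle of \cite{DK} it is conformally invariant, but its class of variations is local and does not depend on the curve.

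\begin{prop}\label{global}
Let $(M,[g])$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Let $\|\cdot\|$ be the norm of any Riemannian metric on $M$. A non--null curve is an extremal of
\[
\int t\,\frac{\|E\wedge U\|^2}{\|U\|^7}\,dt
\]
under compactly supported variations if and only if $E\wedge U=0$.
\item A non--null curve is stationary for the conformally invariant functional
\[
\int_{t_0}^{t_1}\frac{|E|^2}{|U|^2}\,dt
\]
under all variations which vanish near $t_0$ if and only if $E=0$.
\end{enumerate}
\end{prop}
\noindent{\bf Proof.}
In both cases the integrand is quadratic in the equations, so the solutions are stationary.

For the converse in (1), write the functional as $\int tS\,d\sigma$. Here $S=\|E\wedge U\|^2/\|U\|^8$ and $d\sigma=\|U\|dt$ do not depend on the parametrisation. The variation $\gamma(t+\eps f(t))$ changes only the function $t(\sigma)$, and the first variation is $-\int fS\,d\sigma$. Hence $S=0$.

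In (2) the first variation in the direction $V$ is $2\int|U|^{-2}\pr{E}{\Lambda V}dt$, where
\[
\Lambda V=\nabla_\eps E-|U|^{-2}\pr{\nabla_UV}{U}E
\]
and $\nabla_\eps$ is the covariant derivative along the variation. The operator $\Lambda$ is linear, with leading term $\nabla_U^3$. Solving an initial value problem shows that every field along the curve which vanishes near $t_0$ equals $\Lambda V$ for an admissible $V$. Hence $E=0$.
\koniec

\section{Operator multipliers}\label{smult}
The Lagrangian (\ref{Lag}) has zero second variation along its extremals, so it is not faithful. The next result says when a faithful one exists, and it implies Theorem \ref{main}(b).

\begin{theo}\label{parity}
If $m$ is even, then every $2$--jet in the domain of (\ref{sys}) has a neighbourhood over which there is a faithful Lagrangian of order at most $10$. If $m$ is odd, then there is no faithful Lagrangian over any non--empty open set.
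\end{theo}

\subsection{An even number of unknowns}
\mbox{}

\noindent{\bf Proof of the first statement.}
Let $m=2l$. We may assume that the given jet is that of a quadratic polynomial $y_0(t)$ at $t=0$. The substitution $t=\eps\tau$, $y=y_0(\eps\tau)+\eps^2x(\tau)$ turns (\ref{sys}) into $x'''=\eps F_\eps$, where
\[
F_\eps=F\big(\eps\tau,\;y_0+\eps^2x,\;y_0'+\eps x',\;y_0''+x''\big).
\]
Here $y_0$ and its $t$--derivatives are evaluated at $\eps\tau$. Let $\chi(\tau,x,x',x'')$ be a cut--off function equal to $1$ near the origin, and supported in a ball on which $F_\eps$ is defined for all small $\eps$. It is enough to find, for one small $\eps>0$, a faithful Lagrangian for the globally defined system
\begin{equation}\label{cut}
x'''=\eps\chi F_\eps,\qquad (\tau,x)\in\R\times\R^m.
\end{equation}
This system is linear outside a compact set of jets, so its solutions exist for all $\tau$. Denote by $x_c$ the solution whose $2$--jet at $\tau=0$ is $c\in\R^{3m}$.

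Write $x=(x_+,x_-)\in\R^l\times\R^l$ and $z=x_++\tau^3x_-$, and let $z_c$ correspond to $x_c$. Along the solutions we can use (\ref{cut}) to eliminate the third and higher derivatives of $x$. This gives
\[
j^5_\tau z=\Theta^\eps_\tau(j^2_\tau x),\qquad \Theta^\eps_\tau:\R^{3m}\rightarrow\R^{6l}=\R^{3m}.
\]
The map $\Theta^0_\tau$ is a linear isomorphism, since $x\mapsto z$ identifies pairs of polynomials of degree at most two with polynomials of degree at most five. The difference $\Theta^\eps-\Theta^0$ is supported in the support of $\chi$, and tends to zero in $C^1$ as $\eps\rightarrow0$. By the contraction principle we can fix $\eps>0$ such that $\Theta^\eps_\tau$ is a diffeomorphism of $\R^{3m}$ for every $\tau$. Consequently there is a smooth, globally defined map $C$ with
\[
C(\tau,j^5_\tau z_c)=c.
\]
Let $q_c(\tau)$ be the $\R^l$--valued polynomial of degree at most five whose coefficients are the entries of $c$. Define $C_0$ by $C_0(\tau,j^5_\tau q_c)=c$.

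For an arbitrary function $x(\tau)$ define, in this order,
\begin{equation}\label{subs}
\begin{aligned}
\hat c&=C(\tau,j^5_\tau z),&\qquad \xi&=x_--(x_{\hat c})_-(\tau)+q_{\hat c}(\tau),\\
\check c&=C_0(\tau,j^5_\tau\xi),&\qquad \eta&=z-z_{\check c}(\tau).
\end{aligned}
\end{equation}
The expressions $\xi$ and $\eta$ have orders at most $5$ and $10$ in $x$. The substitution $\Xi:x\mapsto(\xi,\eta)$ has an inverse of the same kind: from $(\xi,\eta)$ we find successively $\check c$, $z$, $\hat c$, $x_-$ and $x_+$, with no integration. Moreover $\Xi(x_c)=(q_c,0)$. So $\Xi$ maps the solutions to (\ref{cut}) bijectively onto the solutions to $\xi^{(6)}=0$, $\eta=0$. We take
\begin{equation}\label{Lreg}
L=\frac12|\xi'''|^2+\frac12|\eta|^2,
\end{equation}
with Euclidean norms. This has order at most $10$ in $x$. In the variables $(\xi,\eta)$ its Euler--Lagrange expression is $\Delta_0=(-\xi^{(6)},\eta)$.

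It remains to verify (\ref{faith}). Consider the ring of smooth functions of $\tau$ and finitely many derivatives of $x$, and its ideal $I$ of functions vanishing along all solutions. The variables $\tau,x,x',x''$, together with $x'''-\eps\chi F_\eps$ and its total derivatives, are global coordinates on the jet spaces. By Hadamard's lemma, $I$ is generated by the components of $x'''-\eps\chi F_\eps$ and their total derivatives. The substitution $\Xi$ induces a ring isomorphism which commutes with $D$. So the same argument, in the variables $(\xi,\eta)$, shows that $I$ is generated by the components of $\Delta_0$ and their total derivatives.

In the variables $x$ the chain rule gives $\Delta(L)=\ell^*(\Delta_0)$, where $\ell$ is the linearisation of $\Xi$. The operator $\ell$ has a differential operator as its inverse, namely the linearisation of $\Xi^{-1}$, and hence so does $\ell^*$. Therefore the components of $\Delta(L)$ and their total derivatives also generate $I$. This is (\ref{faith}).
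\koniec

For conformal geodesics with $n>3$, the theorem of \cite{Kr} shows that $\Phi$ and $\Psi$ cannot both have order zero. Thus the passage from operator multipliers to matrix multipliers, which is made in \cite{Kr}, is a genuine restriction.

\subsection{An odd number of unknowns}
\mbox{}

\noindent{\bf Proof of the second statement.}
Suppose that $L$ is faithful, and fix a solution on an open interval. Let $H$ and $\Lambda$ be the linearisations of $\Delta(L)$ and of $y'''-F$ along it. Then $H=H^*$, and (\ref{faith}) gives $H=\Phi\Lambda$ and $\Lambda=\Psi H$, with the coefficients evaluated on the solution. So $H$ and $\Lambda$ have the same kernel, of dimension $3m$. We shall put a symplectic form on it.

Let $\theta$ be a smooth function equal to $0$ near the left end of the interval and to $1$ near the right end. For $V,W\in\ker H$ the function $H(\theta V)$ has compact support, and we set
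\[
\omega(V,W)=\int\pr{H(\theta V)}{W}\,dt,
\]
with the Euclidean pairing. This does not depend on $\theta$, because $H=H^*$ and $HW=0$. Take two such functions, with $\theta_1$ reaching $1$ before $\theta_2$ leaves $0$. The supports of $\theta_1$ and $1-\theta_2$ have compact intersection, so
\[
\omega(V,W)=\int\pr{H(\theta_1V)}{(1-\theta_2)W}\,dt=-\int\pr{\theta_1V}{H(\theta_2W)}\,dt=-\omega(W,V).
\]
If $\Lambda^*\lambda=0$, then $W=\Psi^*\lambda$ satisfies $HW=(\Psi H)^*\lambda=0$, and
\[
\omega(V,W)=\int\pr{\Lambda(\theta V)}{\lambda}\,dt=\pr{V''}{\lambda}-\pr{V'}{\lambda'}+\pr{V}{\lambda''}+\dots.
\]
The right hand side is evaluated at a point near the right end, and the omitted terms contain at most one derivative in total. It is a non--degenerate pairing between the $2$--jets of $V$ and $\lambda$. The $2$--jet of $\lambda$ can be chosen freely, and that of $V$ vanishes only if $V=0$. So $\omega$ is non--degenerate, and $3m$ is even.
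\koniec

\section{The flat case, symmetry and spirals}\label{sflat}
The Lagrangians (\ref{Lag}) and (\ref{Lreg}) depend on arbitrary choices. We now show that this cannot be avoided. The reason is that symmetry reduces the problem to one unknown, where Theorem \ref{general} fails.

\begin{lemma}\label{scalar}
If $m=1$, then (\ref{sys}) is not variational over any non--empty open set.
\end{lemma}
\noindent{\bf Proof.}
Suppose that $\Delta=\Delta(L)$ has the same solutions as (\ref{sys}) over $\UU$. If $\Delta$ depends only on the $2$--jet, then it vanishes identically, since every $2$--jet in $\UU$ belongs to a solution. Every curve would then be an extremal. So the largest $r$ for which $\Delta_r\equiv\p\Delta/\p y^{(r)}$ is not identically zero satisfies $r\geq3$. Self--adjointness of the linearisation reads
\[
\sum_{j\leq r}\Delta_jD^j=\sum_{j\leq r}(-D)^j\circ\Delta_j.
\]
The coefficient of $D^r$ shows that $r$ is even, so $r\geq4$. The coefficient of $D^{r-1}$ gives $2\Delta_{r-1}=rD\Delta_r$. The left hand side does not involve $y^{(r+1)}$, so $\Delta_r$ does not involve $y^{(r)}$. Thus $\Delta=\alpha y^{(r)}+\beta$, where $\alpha\not\equiv0$ and $\beta$ depend on the $(r-1)$--jet. Choose an $(r-1)$--jet over $\UU$ at which $\alpha\neq0$ and $y'''\neq F$. The solution to $y^{(r)}=-\beta/\alpha$ with these initial data is an extremal which violates (\ref{sys}).
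\koniec

\noindent{\bf Proof of Theorem \ref{main}(c).}
Suppose that an invariant Lagrangian $L$ over $\UU$ has the required extremals. In the parametrised case let $\Pi$ be a straight line carrying a jet in $\UU$. In the unparametrised case every $2$--jet lies in a plane. As $\UU$ is open, it contains a jet which lies in a plane $\Pi$ with non--degenerate induced metric. In both cases $\Pi^\perp$ is non--degenerate and of dimension at least two.

Use orthogonal coordinates adapted to $\Pi$. In the unparametrised case take one of the two coordinates on $\Pi$ as the parameter. A curve in $\Pi$ is then described by one unknown function.

The identity component of the orthogonal group of $\Pi^\perp$ fixes $\Pi$ pointwise, and fixes no non--zero covector on $\Pi^\perp$. By invariance, the components of $\Delta(L)$ orthogonal to $\Pi$ vanish along every curve in $\Pi$. The remaining component is the Euler--Lagrange expression of the restriction $L|_\Pi$. So the extremals of the scalar Lagrangian $L|_\Pi$ are exactly the conformal geodesics over $\UU$ which lie in $\Pi$. But $P=0$, so $E$ is tangent to $\Pi$ along curves in $\Pi$, and these conformal geodesics are the solutions to a scalar third order equation. This contradicts Lemma \ref{scalar}.
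\koniec

The same reduction shows that the spirals found in \cite{DK} are not a feature of the particular Lagrangian used there.

\begin{prop}\label{spirals}
Let $L$ be a Lagrangian of any order for parametrised curves in Euclidean $\R^n$, $n\geq3$. Assume that $L$ does not depend explicitly on $t$, and is preserved by all similarities (the orientation preserving ones suffice if $n\geq4$). Identify a plane $\Pi\subset\R^n$ with $\mathbb{C}$. Then every logarithmic spiral $t\mapsto e^{ct}$, $c\in\mathbb{C}$, in the domain of $L$ is an extremal.
\end{prop}
\noindent{\bf Proof.}
The group $O(n-2)$, or $SO(n-2)$ if $n\geq4$, reduces the question to $L|_\Pi$ as above. Write a curve in $\Pi$ as $e^{\zeta(t)}$. Rotations and dilations translate $\zeta$, so $L|_\Pi$ depends only on the derivatives of $\zeta$. Every term of $\Delta(L|_\Pi)$ is therefore the total derivative of a function of these derivatives, and it vanishes if $\zeta=ct$.
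\koniec

In particular, for $n\geq4$ the Lagrangian in Proposition \ref{global}(1) cannot be replaced by one which is both autonomous and conformally invariant.

\section{Conclusions}
The local inverse problem for conformal geodesics, with Lagrangians of unrestricted order, has the following answer. A Lagrangian with the correct extremals always exists. A faithful one exists exactly when the number of unknowns is even. A natural one exists only for unparametrised curves in dimension three. Thus the special role of dimension three found in \cite{Kr} persists at all orders for natural Lagrangians, and disappears for general ones.

The global problem is settled here only in part. We have not proved that a single Lagrangian gives $E=0$ over all non--null jets, rather than over each relatively compact set of them. Nor have we proved that a single reparametrisation invariant Lagrangian gives $E\wedge U=0$ in all directions at once. The principles in Proposition \ref{global} are global, but they solve relaxed problems. The orders $19$ and $10$ are what the proofs give, and we do not claim that they are minimal.

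\end{document}
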